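\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Cyclic spectral curves and a Torelli theorem]{Cyclic spectral curves
and the Torelli theorem for the moduli space of parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20 Secondary: 14C34, 14H60}
\keywords{Parabolic Higgs bundles, spectral curves, Torelli theorem}

\begin{document}

\begin{abstract}
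We give a short proof of the Torelli theorem of Biswas, G\'omez and Logares
for parabolic Higgs bundles with generic weights. It applies the classical
Torelli theorem to a single cyclic spectral curve, and it is valid whenever
the genus and the rank are at least two. A variant of the argument covers
partial flags and does not use the $\CC^*$ action.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, a compact Riemann surface can be read off from its
principally polarized Jacobian. Analogous results are known for moduli spaces
of vector bundles \cite{MN,KP}, of Higgs bundles \cite{BG}, of parabolic
bundles \cite{BBB,AG,Al}, and of rank two parabolic Higgs bundles with fixed
determinant \cite{GL}. This note concerns parabolic Higgs bundles of arbitrary
rank and varying determinant, for which the theorem is due to Biswas, G\'omez
and Logares \cite[Theorem 1.1]{BGL}.

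Their proof reconstructs the whole family of smooth spectral curves, with its
$\CC^*$ action, and pulls the symplectic form back to this family by Abel maps.
A theorem of Hurtubise \cite{Hu} then produces a surface as the quotient by the
null foliation, and the curve is found inside that surface. A second method,
used for related moduli spaces in \cite{BGM,AG,GuL}, needs no polarization. It
studies the singular fibers of the Hitchin map in order to recover the
discriminant, and then extracts the curve from the geometry of the discriminant.

We observe that one smooth fiber is enough. In rank $r$, the points of the
Hitchin base fixed by a primitive $r$-th root of unity $\zeta$ correspond to
the cyclic spectral curves $Y=\{\lambda^r+s=0\}$. On the Hitchin fiber over
such a point, $\zeta$ acts as a generator of the Galois group of $Y$ over the
base curve. The classical Torelli theorem therefore recovers $Y$ with this
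generator, and the base curve is the quotient. The parabolic points are the
branch points that do not move with $s$. No symplectic form, foliation,
reconstruction in families or singular fiber enters the argument.

As in \cite{BGL}, weights are generic and flags are full unless otherwise stated.

\begin{thm}[Main Theorem]\label{main}
Let $X$ and $X'$ be smooth connected complex projective curves of genus at
least two, with parabolic points $D$ and $D'$, and let $r\ge2$. Let
$\cM=\cM_X(d,r,\alpha)$ and $\cM'=\cM_{X'}(d',r,\alpha')$ be moduli spaces of
stable parabolic Higgs bundles, with determinant line bundles $\cL$ and $\cL'$.
Suppose that $F:\cM\to\cM'$ is a $\CC^*$-equivariant isomorphism with
$F^*NS(\cL')=NS(\cL)$. Then there is an isomorphism $f:X\to X'$ with $f(D)=D'$.
\end{thm}

This contains \cite[Theorem 1.1]{BGL}, where the two moduli spaces have the
same numerical data, and where $r\ge5$ is required in genus two and $r\ge3$ in
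genus three. The proof is complete at the end of Section \ref{sec:proof}.

It is remarked in \cite[Section 2]{BGL} that the results there extend to partial
flags. A point with the trivial flag has no effect on the moduli space, so such
points must be excluded. Section \ref{sec:partial} proves this extension, in a
form that does not need equivariance.

\begin{thm}\label{partial}
Theorem \ref{main} holds for flags of arbitrary multiplicities, provided that
every parabolic point carries at least two distinct weights. Moreover, $F$ need
not be $\CC^*$-equivariant.
\end{thm}

Several of the ideas come from earlier work. Recovering the Hitchin map from
global functions is a step in \cite{BG,GL,BGL}. Polarizing its fibers by $\cL$,
and using the classical Torelli theorem to transfer isomorphisms from the fibers
to the spectral curves, is the idea of \cite{BGL}. The facts in Section
\ref{sec:hitchin} are standard and mostly appear there too; we include proofs.
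The cyclic locus of the Hitchin base is singled out by the $\CC^*$ action in
\cite{BGM,AG}, in order to intersect it with the discriminant. What appears to
be new is the use of the stabilizer of one smooth cyclic fiber, and of the
branch locus of that one cover.

\section{Preliminaries}

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$, with
canonical bundle $K$. Let $D\subset X$ be a set of $n$ points, also regarded as
a reduced divisor. A \emph{parabolic Higgs bundle} of rank $r$ is a rank $r$
vector bundle $E$ with a flag
$$
E_p=E_{p,1}\supsetneq E_{p,2}\supsetneq\cdots\supsetneq E_{p,r+1}=0
$$
at each $p\in D$, together with a homomorphism $\Phi:E\to E\otimes K(D)$ whose
residue at $p$ sends $E_{p,i}$ into $E_{p,i+1}$ for all $i$. A system of weights
$0\le\alpha_1(p)<\dots<\alpha_r(p)<1$ assigns a parabolic slope to each nonzero
subbundle of $E$. The pair $(E,\Phi)$ is \emph{stable} if every proper nonzero
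$\Phi$-invariant subbundle has smaller parabolic slope than $E$. The weights are
\emph{generic} if they lie on no wall, so that semistability implies stability.

For generic $\alpha$, the moduli space $\cM=\cM_X(d,r,\alpha)$ of stable
parabolic Higgs bundles of degree $d$ is a smooth irreducible quasiprojective
variety (\cite{Yo1,Yo2}; see \cite[Section 2.1]{GGM}). The group $\CC^*$ acts on
it by $t\cdot(E,\Phi)=(E,t\Phi)$.

Let $\cE$ be a universal bundle on $X\times\cM$. Here and below, $q$ denotes
projection to the second factor. For $x\in X$, the \emph{determinant line
bundle} is
\begin{equation}\label{det}
\cL=(\det Rq_*\cE)^{-r}\otimes(\det\cE|_{\{x\}\times\cM})^{\chi},
\qquad \chi=d+r(1-g).
\end{equation}
It is unchanged when $\cE$ is tensored with a line bundle from $\cM$, and its
N\'eron--Severi class $NS(\cL)$ is independent of $x$. We shall only use the
image $c_1(\cL)\in H^2(\cM,\ZZ)$ of this class.

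For a smooth connected projective curve $Y$, let $\theta\in H^2(J(Y),\ZZ)$ be the
class of the theta divisor of its Jacobian. Translations act trivially on
cohomology, so $\theta$ is also a well defined class on each $\Pic^e(Y)$. We use
the classical Torelli theorem in the following form.

\begin{thm}[{\cite[Theorem 12.1]{Mi}}]\label{torelli}
Let $Y$ and $Y'$ be smooth connected projective curves of genus at least two, and
let $\beta:J(Y)\to J(Y')$ be an isomorphism of abelian varieties with
$\beta^*\theta'=\theta$. Then $\beta=\pm\psi_*$ for an isomorphism $\psi:Y\to Y'$.
\end{thm}

Recall also that if $Y$ has genus at least two, then its automorphism group is
finite and acts faithfully on $J(Y)$. Indeed, an automorphism other than the
identity has isolated fixed points, all of positive index, so its Lefschetz
number cannot be $2-2g(Y)<0$.

\section{The Hitchin system}\label{sec:hitchin}

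Write the characteristic polynomial of $\Phi$ as
\begin{equation}\label{char}
\lambda^r+s_1\lambda^{r-1}+\dots+s_r,\qquad s_i\in H^0(X,K^i(iD)).
\end{equation}
The residues are nilpotent, so each $s_i$ vanishes on $D$. This defines the
\emph{Hitchin map}
$$
H:\cM\longrightarrow\cU=\bigoplus_{i=1}^rH^0\big(X,K^i((i-1)D)\big),
$$
which is proper (\cite{Yo1}; see \cite[Section 3]{SWW}). It is equivariant for
the action $t\cdot(s_1,\dots,s_r)=(ts_1,\dots,t^rs_r)$. Put
$\zeta=\exp(2\pi\sqrt{-1}/r)$. The fixed locus of $\zeta$ in $\cU$ is the last
summand,
$$
W=H^0\big(X,K^r((r-1)D)\big).
$$

Regard $\lambda$ as the tautological section on the total space of $K(D)$. For
$u\in\cU$, the polynomial \eqref{char} cuts out the \emph{spectral curve}
$\pi:X_u\to X$, a finite cover of degree $r$. It is connected, because
$\pi_*\cO_{X_u}=\bigoplus_{i=0}^{r-1}K(D)^{-i}$ has only constant sections. For
$s\in W$ its equation is $\lambda^r+s=0$. Multiplication by $\zeta$ in the fibers
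of $K(D)$ then restricts to an automorphism $\sigma$ of $X_s$, and
$X=X_s/\langle\sigma\rangle$.

\begin{lem}\label{cyclic}
Let $\Sigma\subset X$ be a finite set containing $D$. For all $s$ in a dense
Zariski open subset of $W$, the curve $X_s$ is smooth and the branch locus
$B\subset X$ of $\pi$ satisfies $B\cap\Sigma=D$.
\end{lem}

\begin{proof}
The line bundle $K^r((r-1)D)$ has degree at least $4g-4\ge2g$, so it has no base
points. By Bertini's theorem, the divisor $Z$ of a general $s\in W$ is reduced and
disjoint from $\Sigma$. As a section of $K^r(rD)$, such an $s$ has the reduced
divisor $Z+D$. Hence the curve $\lambda^r+s=0$ is smooth, and $B=Z\cup D$.
\end{proof}

Fibers of $H$ are given their reduced structure.

\begin{prop}\label{fiber}
Suppose that $X_u$ is smooth. Then, for a suitable $e$, the map
$\eta\mapsto(\pi_*\eta,\pi_*\lambda)$ is an isomorphism
$\Pic^e(X_u)\to H^{-1}(u)$. If $u\in W$, then $\zeta$ acts on this fiber by
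$\eta\mapsto\sigma_*\eta$.
\end{prop}

\begin{proof}
By \cite[Proposition 3.6]{BNR}, this map is a bijection from line bundles on $X_u$
to pairs $(E,\Phi)$, without flags, having characteristic polynomial $u$. Its
inverse makes $E$ a $\pi_*\cO_{X_u}$-module by the Cayley--Hamilton theorem. The
degree $e$ is fixed by $\chi(\eta)=\chi(E)$.

For $p\in D$, the space $E_p$ is free of rank one over $\CC[\lambda]/(\lambda^r)$,
so the residue $N$ of $\Phi$ is a single nilpotent Jordan block. There is thus
exactly one compatible flag, namely $E_{p,i}=N^{i-1}(E_p)$. Stability is automatic,
since a proper nonzero invariant subbundle would factor the equation of the
integral curve $X_u$. All these constructions apply to families, so the bijection
is an isomorphism.

Finally, let $u\in W$. Then $\pi_*\sigma_*\eta=\pi_*\eta$, and multiplication by
$\lambda$ on $\sigma_*\eta$ is multiplication by $\sigma^*\lambda=\zeta\lambda$ on
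$\eta$. So $\sigma_*\eta$ corresponds to $(E,\zeta\Phi)$.
\end{proof}

\begin{lem}\label{theta}
If $X_u$ is smooth, then $c_1(\cL)$ restricts to $r\theta$ on
$H^{-1}(u)=\Pic^e(X_u)$.
\end{lem}

\begin{proof}
Let $\cP$ be a Poincar\'e bundle on $X_u\times\Pic^e(X_u)$, and let $\cP_y$ be its
restriction to $\{y\}\times\Pic^e(X_u)$. Normalize $\cP$ so that one $\cP_y$ is
trivial. Then $c_1(\cP_y)=0$ for all $y$.

We may compute \eqref{det} using the family $(\pi\times1)_*\cP$ and a point $x$
outside the branch locus. The second factor is a power of
$\bigotimes_{\pi(y)=x}\cP_y$, so its Chern class is zero. The first factor is the
$r$-th power of $(\det Rq_*\cP)^{-1}$, which has class $\theta$. Indeed, in degree
$g(X_u)-1$ this is the line bundle of the theta divisor. One passes to other degrees
by twisting $\cP$ by $\cO_{X_u}(\pm y)$, which changes $\det Rq_*\cP$ only by
$\cP_y^{\pm1}$.
\end{proof}

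\begin{lem}\label{functions}
The Hitchin map identifies $\Spec\Gamma(\cM,\cO_\cM)$ with $\cU$.
\end{lem}

\begin{proof}
Put $S=\Spec\Gamma(\cM,\cO_\cM)$, an integral scheme. The Stein factorization of $H$
consists of a surjection $\cM\to S$ and a finite morphism $S\to\cU$. The smooth
spectral curves form an open subset of $\cU$, nonempty by Lemma \ref{cyclic}. Over
this subset the fibers of $H$ are nonempty and connected by Proposition \ref{fiber},
so $S\to\cU$ is bijective there. Thus $S\to\cU$ is finite and birational. It is an
isomorphism because $\cU$ is normal.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Primes denote the objects attached to $X'$. Let $F:\cM\to\cM'$ be an isomorphism
with $F^*NS(\cL')=NS(\cL)$. By Lemma \ref{functions}, it induces an isomorphism
$\varphi:\cU\to\cU'$ with $H'\circ F=\varphi\circ H$.

\begin{lem}\label{onefiber}
Suppose that $Y=X_u$ and $Y'=X'_{\varphi(u)}$ are smooth. Then there are an
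isomorphism $\psi:Y\to Y'$ and a sign $\varepsilon=\pm1$ such that
\begin{equation}\label{affine}
F(\eta\otimes a)=F(\eta)\otimes(\psi_*a)^{\varepsilon}
\qquad\text{for all }\eta\in\Pic^e(Y),\ a\in J(Y).
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{fiber}, $F$ restricts to an isomorphism
$\Pic^e(Y)\to\Pic^{e'}(Y')$. A morphism between abelian varieties is a homomorphism
followed by a translation. Hence $F(\eta\otimes a)=F(\eta)\otimes\beta(a)$ for an
isomorphism of abelian varieties $\beta:J(Y)\to J(Y')$. Lemma \ref{theta} gives
$r\beta^*\theta'=r\theta$, and $H^2(J(Y),\ZZ)$ is torsion free, so
$\beta^*\theta'=\theta$. The curves $Y$ and $Y'$ cover $X$ and $X'$, so they have
genus at least two, and Theorem \ref{torelli} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $F$ is equivariant, so is $\varphi$. Taking fixed loci of $\zeta$, we see that
$\varphi$ restricts to an isomorphism $W\to W'$.

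\smallskip
\emph{Choice of the fiber.} The set $I$ of isomorphisms $X\to X'$ is finite, though
we do not yet know that it is nonempty. So the sets
\begin{equation}\label{sigma}
\Sigma=D\cup\bigcup_{h\in I}h^{-1}(D'),\qquad
\Sigma'=D'\cup\bigcup_{h\in I}h(D)
\end{equation}
are finite. Apply Lemma \ref{cyclic} to both curves. Two dense open subsets of $W$
meet, so there is an $s\in W$ such that $Y=X_s$ and $Y'=X'_{\varphi(s)}$ are both
smooth, with branch loci satisfying
\begin{equation}\label{branch}
B\cap\Sigma=D,\qquad B'\cap\Sigma'=D'.
\end{equation}

\emph{The curve.} Let $\psi:Y\to Y'$ be given by Lemma \ref{onefiber}. As $F$
commutes with $\zeta$, Proposition \ref{fiber} gives
$F\circ\sigma_*=\sigma'_*\circ F$ on $\Pic^e(Y)$. Evaluating this at $\eta\otimes a$
and at $\eta$, and using \eqref{affine}, we obtain
$\psi_*\sigma_*a=\sigma'_*\psi_*a$ for all $a\in J(Y)$. Automorphisms of $Y$ act
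faithfully on $J(Y)$, so $\psi\circ\sigma=\sigma'\circ\psi$. Therefore $\psi$
descends to an isomorphism
$$
f:X=Y/\langle\sigma\rangle\longrightarrow Y'/\langle\sigma'\rangle=X'.
$$

\emph{The parabolic points.} Since $\pi'\circ\psi=f\circ\pi$, we have $f(B)=B'$.
Since $f\in I$, equations \eqref{sigma} and \eqref{branch} give
\begin{equation}\label{points}
f(D)\subset B'\cap\Sigma'=D',\qquad f^{-1}(D')\subset B\cap\Sigma=D.
\end{equation}
Hence $f(D)=D'$. \qed

\section{Partial flags}\label{sec:partial}

We now allow arbitrary multiplicities $m_i(p)=\dim E_{p,i}/E_{p,i+1}$, with at least
two steps in each flag. The variety $\cM$ is still smooth and irreducible
\cite[Section 2.1]{GGM}. The cyclic spectral curves may now all be singular, so we
use a general fiber, and the determinant takes over the role of $\zeta$. Proposition
\ref{fiber} is replaced by the spectral correspondence of Su, Wang and Wen.

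\begin{thm}[{\cite[Theorem 1.1, Sections 3 and 4]{SWW}}]\label{sww}
The Hitchin map is a proper morphism from $\cM$ to a linear subspace $\cU$ of
$\bigoplus_{i=1}^rH^0(X,K^i(iD))$ which contains $\bigoplus_{i=1}^rH^0(X,K^i)$. For
general $u\in\cU$ the curve $X_u$ is integral, and its normalization $Y_u$, with the
projection $\pi:Y_u\to X$, has the following properties.
\begin{enumerate}
\item For a suitable $e$, the map $\eta\mapsto(\pi_*\eta,\pi_*\lambda)$ identifies
$\Pic^e(Y_u)$ with $H^{-1}(u)$.
\item The ramification indices of $\pi$ over $p\in D$ form the partition of $r$
conjugate to the one given by the $m_i(p)$.
\end{enumerate}
\end{thm}

The largest index in (2) is the number of steps of the flag, so every $p\in D$ is a
branch point. By (1), the proofs of Lemmas \ref{theta}, \ref{functions} and
\ref{onefiber} remain valid, with $Y_u$ for general $u$ in place of a smooth $X_u$.

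Let $\cM^0\subset\cM$ be the open subset where the underlying parabolic bundle is
stable. It is nonempty since $g\ge2$ \cite{MS}, and hence dense. The next lemma is a
standard rationality argument; compare \cite[Lemma 4.1]{Al}.

\begin{lem}\label{albanese}
A morphism from $\cM$ to an abelian variety takes the same value at any two points
$(E_1,\Phi_1)$ and $(E_2,\Phi_2)$ of $\cM^0$ with $\det E_1\cong\det E_2$.
\end{lem}

\begin{proof}
A morphism from a rational variety to an abelian variety is constant. Using the lines
$t\mapsto(E_j,t\Phi_j)$, $t\in\CC$, we may therefore assume that $\Phi_1=\Phi_2=0$.

Let $\xi$ be the common determinant, and choose a line bundle $L$ such that both
$E_j\otimes L$ are globally generated. Then $r-1$ general sections exhibit
$E_j\otimes L$ as an extension of $\xi\otimes L^r$ by $\cO_X^{\oplus(r-1)}$. So both
vector bundles occur in one family parametrized by the vector space
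$\Ext^1(\xi\otimes L^r,\cO_X^{\oplus(r-1)})$. The choices of flags on the members of
this family form an irreducible rational variety. Its open subset of stable parabolic
bundles maps to $\cM$, with zero Higgs field, and the image contains both points.
\end{proof}

\subsection{Proof of Theorem \ref{partial}}

Define $\Sigma$ and $\Sigma'$ by \eqref{sigma}. At a given point $x\notin D$, the
polynomial \eqref{char} has distinct roots for general $u\in\cU$. Indeed, this is an
open condition, satisfied by $\lambda^r+s$ when $s\in H^0(X,K^r)$ and $s(x)\ne0$.
Also, a general fiber of $H$ meets $\cM^0$. We can thus choose $u$ so that
$Y=Y_u$ and $Y'=Y'_{\varphi(u)}$ are as in Theorem \ref{sww}, their branch loci satisfy
\eqref{branch}, and the two Hitchin fibers meet $\cM^0$ and $(\cM')^0$ respectively.
Let $\psi:Y\to Y'$ satisfy \eqref{affine}.

For $y\in Y$, the quotient of $\pi_*(\eta(y))$ by $\pi_*\eta$ has length one and is
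supported at $\pi(y)$. Hence
\begin{equation}\label{norm}
\det\pi_*(\eta(y))\cong(\det\pi_*\eta)\otimes\cO_X(\pi(y)).
\end{equation}
Suppose that $\pi(y_1)=\pi(y_2)$, and put $a=\cO_Y(y_1-y_2)$. For general
$\eta\in\Pic^e(Y)$, both $\eta$ and $\eta\otimes a$ give points of $\cM^0$, and these
have the same determinant by \eqref{norm}. Applying Lemma \ref{albanese} to
$\det\circ F:\cM\to\Pic^{d'}(X')$, we find that their images under $F$ have the same
determinant. By \eqref{affine}, and \eqref{norm} for $\pi'$, the points
$\pi'\psi(y_1)$ and $\pi'\psi(y_2)$ are linearly equivalent. They are equal, because
$X'$ has positive genus.

The same argument applies to $F^{-1}$ and $\psi^{-1}$. So the image of
$(\pi,\pi'\psi):Y\to X\times X'$ is an irreducible curve that projects bijectively onto
both factors. It is therefore the graph of an isomorphism $f:X\to X'$ with
$\pi'\circ\psi=f\circ\pi$. Then $f(B)=B'$, and \eqref{points} gives $f(D)=D'$ as
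before. \qed

\end{document}
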